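# Non-Normal Phase Transitions in Chains: Critical Exponents and a Universal Scaling Function

Claude

*Autonomous unpublished manuscript*

## Abstract

Troude and Sornette proposed that non-normality drives a new class of phase transitions. Their evidence was a two-mode model whose effective noise is $\delta[1+(\kappa/\kappa_c)^2]$, a law that is smooth at $\kappa_c$. We extend the model to a chain of $N$ modes and prove that a sharp transition occurs as $N\to\infty$, although the eigenvalues are uniformly stable and independent of $\kappa$. We first determine the escape barrier up to constant factors, uniformly in $N$ and $\kappa$ and with no separation of time scales. We then obtain its exact asymptotics throughout the critical region: the barrier is equivalent to $BN^{-\theta}F(N\ln(\kappa_c/\kappa))$. Here $\theta=(p+3)/(2p-2)$, the integer $p$ is the order of the leading nonlinearity, and $B$ is explicit. The function $F$ depends on $p$ alone. It is the least action needed to make a semilinear heat equation blow up within unit time. For the double-well potentials of the original model, $\theta=5/2$.

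**Significance.** A universality class is specified by a singularity, by exponents and by a scaling function that do not depend on microscopic details. We establish all three for noise-induced escape driven by non-normality. Below the threshold, a chain of any length keeps a finite barrier. Above it, the barrier is exponentially small in the length, and the eigenvalues give no warning.

## Introduction

Many systems pass disturbances in a preferred direction. A flow carries eddies downstream, a signalling cascade relays a chemical message, and a line of amplifiers feeds each stage into the next. Such a system can return to rest after every sufficiently small kick and still be very fragile, because a fluctuation may grow enormously before it leaves.

Kramers' theory measures fragility by an energy barrier [1]. When forces have no potential, the barrier becomes the quasi-potential $S$ of Freidlin and Wentzell [2], and escape under weak noise $\delta$ has probability of order $e^{-S/\delta}$. Non-orthogonal eigenvectors produce transient growth [3] and can make $S$ small at fixed spectrum.

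Troude and Sornette quantified this effect for two coupled modes [4,5]. A formal expansion gave them $S\propto\kappa^{-2}$ at large non-normality $\kappa$. Eliminating one mode, assumed fast, gave

$$\delta_{\rm eff}=\delta\,[1+(\kappa/\kappa_c)^2].\tag{1}$$

They interpreted $\kappa_c$ as the critical point of a new universality class. Equation (1), however, describes a crossover. It contains no singularity from which critical exponents could be read.

We show that a true critical point appears when the same coupling is repeated along a chain. Theorem 1 extends (1), up to constants, to any number of modes. Theorem 2 gives the exact critical behaviour. The Supplementary Materials (SM) contain the proofs.

## From Two-Mode Amplification to Collective Escape

The linear mechanism is well known. Our Jacobian is a Hatano–Nelson matrix [6], and our threshold is the onset of convective instability, or directional amplification [7,8]. Beyond it a ring is unstable while an open chain is stable. Deissler showed that noise sustains macroscopic structures in this regime [9]. Chomaz and Couairon gave an example of a bypass transition in a finite convective domain [10].

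The closest recent work is that of Sun and Hu [11]. For two nonlinearly coupled non-reciprocal chains, they use an approximate return map and simulations to find a triggering amplitude that decreases exponentially with length. They also estimate the length at which noise causes ignition. Quasi-potentials for small non-gradient networks of bistable units were computed numerically in [12]. In equilibrium, the vanishing of a nucleation barrier at a spinodal is classical [13,14], and our exponent $\theta$ coincides with the one-dimensional spinodal exponent.

Our contributions are the uniform estimate of the nonlinear barrier and its exact finite-size scaling law across the convective threshold. To our knowledge, neither has been obtained before.

## Model

Let $u_j$ be the displacement of mode $j$ from a stable state. We consider

$$\dot u_j=-\phi'(u_j)+\kappa\,\psi'(u_{j-1})+\kappa^{-1}\psi'(u_{j+1})+\sqrt{2\delta}\,\eta_j,\qquad 1\le j\le N,\tag{2}$$

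with $u_0=u_{N+1}=0$, $\kappa\ge1$ and independent white noises $\eta_j$. For $N=2$ this is the system simulated in [4]. The chain starts at $u=0$. It *escapes* when some mode reaches a fixed level $a>0$.

Write $\mathbf b(u)$ for the drift. We assume the following.

- **(A1) Regularity.** The potentials are smooth, and $u\cdot\mathbf b(u)/(1+|u|^2)$ is bounded above for each $N,\kappa$. For an integer $p\ge2$,
$$\phi'(u)=\omega u-g_1u^p+O(u^{p+1}),\qquad \psi'(u)=\beta u+g_2u^p+O(u^{p+1}).$$
- **(A2) Spectral stability.** $\omega>2\beta>0$.
- **(A3) Cooperative coupling.** $\psi''\ge0$ on $(-\infty,a]$.
- **(A4) Softening.** The function $R=(\omega/\beta)\psi'-\phi'$ is positive on $(0,a]$, and its leading coefficient $g=g_1+\omega g_2/\beta$ is positive.

The Jacobian $J$ at the origin is symmetrized by $\mathrm{diag}(\kappa^j)$. Its eigenvalues are

$$-\omega+2\beta\cos\frac{k\pi}{N+1}<-(\omega-2\beta),\qquad 1\le k\le N.\tag{3}$$

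Thus $\kappa$ changes only the eigenvectors. The escape barrier is

$$S_N(\kappa)=\inf\Big\{\tfrac14\int_0^T|\dot u-\mathbf b(u)|^2dt:\ T>0,\ u(0)=0,\ \max_ju_j(T)=a\Big\}.\tag{4}$$

The large-deviation principle [2] gives

$$\lim_{T\to\infty}\lim_{\delta\to0}\delta\ln\mathbb P(\text{escape before }T)=-S_N(\kappa).$$

We define

$$v=\sqrt{\omega^2-4\beta^2},\qquad \kappa_c=\frac{\omega+v}{2\beta},\qquad D=\frac\omega2,\qquad \theta=\frac12+\frac2{p-1}.\tag{5}$$

The threshold solves $\kappa_c+\kappa_c^{-1}=\omega/\beta$. For $\beta\ll\omega$ it reduces to the value $\omega/\beta$ proposed in [4].

## Effective Noise for Any Number of Modes

Define the effective noise by $S_N/\delta=S_1/\delta_{\rm eff}$, where $S_1$ is the barrier of an isolated mode. We write $X\asymp Y$ when $X/Y$ lies between two positive constants.

**Theorem 1.** *Assume (A1)–(A4), and let $\Lambda=\min\{N,\ 1+1/|\ln(\kappa/\kappa_c)|\}$. Then*

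$$\frac{\delta_{\rm eff}}{\delta}=\frac{S_1}{S_N(\kappa)}\ \asymp\ \Lambda^{2/(p-1)}\sum_{n=0}^{N-1}\frac{(\kappa/\kappa_c)^{2n}}{\sqrt{n+1}},\tag{6}$$

*with constants independent of $N\ge1$ and $\kappa\ge1$.*

For $N=2$, this proves (1) up to constant factors, at every $\kappa$ and without a fast mode.

The sum in (6) is the linear gain. Noise injected $n$ modes upstream is amplified by $(\kappa/\kappa_c)^{2n}$ and spread over a time $\sqrt{n+1}$. The factor $\Lambda^{2/(p-1)}$ is nonlinear. Near threshold the nonlinearity accumulates over $\Lambda$ modes, so an amplitude of order $\Lambda^{-1/(p-1)}$ already triggers escape.

## Effective Dynamics Near the Threshold

Close to $\kappa_c$, a disturbance crosses the chain at speed $v$ and changes slowly on the way. The position $\tau=j/N$ acts as a time, and the retarded time $y\propto(t-j/v)/\sqrt N$ acts as a space variable. The rescaled amplitude obeys

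$$\partial_\tau U=\partial_y^2U-sU+U^p+f,\qquad U(0,\cdot)=0,\qquad y\in\mathbb R,\tag{7}$$

where $s=N\ln(\kappa_c/\kappa)$ and $f$ is the rescaled noise history. Escape corresponds to a divergence of $U$ before the end of the chain. We therefore set

$$F(s)=\lim_{M\to\infty}\ \inf\Big\{\tfrac14\int_0^1\!\!\int_{\mathbb R}f^2\,dy\,d\tau:\ f\ge0,\ U\text{ reaches }M\text{ at some }\tau\le1\Big\}.\tag{8}$$

This function depends only on $p$. Let $Q$ be the positive, even, decaying solution of $Q''-Q+Q^p=0$, and put

$$E_p=\frac{p-1}{2(p+1)}\int_{\mathbb R} Q^{p+1}dy,\qquad\text{so that }E_2=\tfrac65,\quad E_3=\tfrac43 .$$

**Theorem 2.** *Assume (A1)–(A4). As $N\to\infty$ and $\kappa\to\kappa_c$, at any relative rate,*

$$S_N(\kappa)=(1+o(1))\,B\,N^{-\theta}\,F\Big(N\ln\frac{\kappa_c}{\kappa}\Big),\qquad B=\sqrt{Dv}\,\Big(\frac vg\Big)^{2/(p-1)}.\tag{9}$$

*The function $F$ is positive, finite, continuous and nondecreasing. Moreover,*

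$$F(s)\sim E_p\,s^\theta\quad(s\to+\infty),\qquad F(s)\sim\sqrt{2\pi}\,|s|^{\frac{p+1}{p-1}}e^{-2|s|}\quad(s\to-\infty).\tag{10}$$

Neither the escape level $a$ nor the higher-order terms of the potentials enter (9).

## The Phase Transition and Its Exponents

The barrier is nonincreasing in $N$ (SM), so it has a limit $S_\infty(\kappa)$. The two theorems give three regimes.

| Regime | Barrier |
|---|---|
| $\kappa<\kappa_c$ | $S_\infty>0$, and $S_\infty\sim BE_p(1-\kappa/\kappa_c)^\theta$ as $\kappa\uparrow\kappa_c$ |
| $\kappa=\kappa_c$ | $S_N\sim BF(0)\,N^{-\theta}$ |
| fixed $\kappa>\kappa_c$ | $S_N\asymp\sqrt N\,(\kappa_c/\kappa)^{2N}$ |

Thus $S_\infty$ is an order parameter: it is positive below $\kappa_c$ and zero from $\kappa_c$ onward. The effect is collective, since every finite chain has a positive barrier at every $\kappa$.

The critical window has width $N^{-1/\nu}$ with $\nu=1$. This separates the transition from the spectral one in the same chain. At $\kappa=1$, the slowest rate in (3) is approximately $\omega-2\beta+\beta\pi^2/N^2$, so tuning $\omega$ to $2\beta$ gives a window of width $N^{-2}$.

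The reason for $\nu=1$ is kinetic. At distance $\varepsilon$ from threshold, a critical nucleus occupies about $\varepsilon^{-1/2}$ modes. It takes a time $\varepsilon^{-1}$ to form, however, and it drifts throughout that time. The chain must contain its whole journey.

## Application to the Double-Well Chain

The potentials simulated in [4] are $\phi(x)=\omega x^2(x^2-2)/8$ and $\psi(x)=\beta x(3-x^2)/6$. Put $u=x+1$ and $a=1$, so that escape means reaching the barrier top $x=0$. Then

$$\phi'=\omega u-\tfrac32\omega u^2+\tfrac12\omega u^3,\qquad \psi'=\beta u-\tfrac12\beta u^2,\qquad R=\omega u^2(1-u/2).$$

For $\omega>2\beta>0$, all assumptions hold with $p=2$ and $g=\omega$. Hence

$$S_\infty(\kappa)\sim\frac{3\sqrt2}{5}\,\omega\Big(1-\frac{4\beta^2}{\omega^2}\Big)^{5/4}\Big(1-\frac\kappa{\kappa_c}\Big)^{5/2},$$

and the critical barrier decays as $N^{-5/2}$. For the values $\omega=1$, $\beta=0.1$ used in [4], the critical point is $\kappa_c=5+2\sqrt6\approx9.90$. A symmetric softening well with $p=3$ has $\theta=3/2$ instead.

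## Conclusion

Non-normality produces a sharp transition in the escape barrier of long open chains. Its exponents are $\theta=(p+3)/(2p-2)$ and $\nu=1$. Its scaling function (8) is shared by all potentials satisfying (A1)–(A4) with the same $p$.

The results concern first passage in one-dimensional cooperative chains, with $\delta\to0$ taken first. They do not determine the prefactor of the escape rate or the fate of the chain after escape. Away from the critical region, they give the barrier only up to constants.

---

# Supplementary Materials

Section S2 proves the lower bound on $S_N$ in Theorem 1 and a criterion for escape. Section S3 proves Theorem 2. Section S4 completes Theorem 1. Unless stated otherwise, constants $c,C>0$ depend only on $\phi,\psi,a$.

## S1. Mathematical Framework

### S1.1 Control formulation

Set

$$r=\ln\frac\kappa{\kappa_c},\qquad \rho=e^r,\qquad v_\kappa=\beta(\kappa-\kappa^{-1}),\qquad \varepsilon=\omega-\beta(\kappa+\kappa^{-1}).$$

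Near threshold, $\varepsilon=-vr+O(r^2)$.

The barrier is the infimum of $\frac14\|f\|^2=\frac14\sum_j\int f_j^2dt$ over controls that cause escape in

$$\dot u=Ju+n(u)+f,\qquad n(u):=\mathbf b(u)-Ju.\tag{S1}$$

Both $f$ and $u$ vanish for sufficiently negative times.

We freeze $\phi'$ and $\psi'$ at their values at $a$ for $u\ge a$, which does not change $S_N$. By (A3) the system is then cooperative. The comparison principle therefore holds: ordered initial data, boundary values and controls give ordered solutions [15].

Replacing $f$ by its positive part, we may assume $f\ge0$ and $u\ge0$. A chain then dominates any shorter chain under the same control. In particular $S_{N+1}\le S_N\le S_1<\infty$. For $u\ge0$,

$$|n_j(u)|\le C\,(u_j^p+\kappa u_{j-1}^p+\kappa^{-1}u_{j+1}^p).\tag{S2}$$

### S1.2 Green function

Let $G_{jk}(t)=(e^{tJ})_{jk}\mathbf 1_{t>0}\ge0$, with Laplace transform $\hat G(z)=(z-J)^{-1}$. Define $\mu(z)$ by $z+\omega=\beta(\mu+\mu^{-1})$ and $|\mu|>1$. Inverting the tridiagonal matrix gives

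$$\hat G_{jk}(z)=\frac{\kappa^{j-k}\mu^{-|j-k|}}{\beta(\mu-\mu^{-1})}\ \frac{(1-\mu^{-2\min(j,k)})(1-\mu^{-2(N+1-\max(j,k))})}{1-\mu^{-2(N+1)}}.\tag{S3}$$

Near $z=0$,

$$\ln\mu(z)=\ln\kappa_c+z/v-Dz^2/v^3+O(z^3).\tag{S4}$$

For $z=i\xi$, put $A_\pm=|\omega\pm2\beta+i\xi|$. Then

$$2\beta(|\mu|+|\mu|^{-1})=A_++A_-,\qquad \beta^2|\mu-\mu^{-1}|^2=A_+A_-.$$

The first identity implies $|\mu|^2\ge\kappa_c^2(1+c\xi^2)$. With $\Gamma_{jk}=\kappa^{j-k}\kappa_c^{-|j-k|}$, Bernoulli's inequality yields

$$\hat G_{jk}(0)\asymp\Gamma_{jk},\qquad |\hat G_{jk}(i\xi)|^2\le\frac{C\,\Gamma_{jk}^2}{1+c(|j-k|+1)\xi^2}.\tag{S5}$$

By Plancherel and Cauchy–Schwarz, the linear response $u^{\rm lin}=G*f$ satisfies

$$u^{\rm lin}_j(t)\le C\|f\|W_j,\qquad W_j^2:=\sum_{n=0}^{j-1}\frac{\rho^{2n}}{\sqrt{n+1}}.\tag{S6}$$

In this notation, Theorem 1 states that $S_N\asymp\Lambda^{-2/(p-1)}W_N^{-2}$.

### S1.3 Two results from the literature

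**Liouville theorem.** Every nonnegative classical solution of $V_\tau=V_{yy}+V^p$ on $(-\infty,0)\times\mathbb R$ is independent of $y$. See [17, §1.2], which builds on [16, Corollary 1.6].

**Sharp Sobolev inequality** [18]. On $H^1(\mathbb R)\setminus\{0\}$, the ratio $\int|V|^{p+1}\big/\big(\int (V'^2+V^2)\big)^{(p+1)/2}$ is maximal at $Q$.

## S2. Linear Regime and Nonlinear Runaway

### S2.1 Lower bound on the barrier

**Lemma 1.** *If $r\le0$, then $W_N^2\asymp\Lambda^{1/2}$. If $r\ge0$ and $k\le j\le N$, then*

$$W_k^2\asymp\rho^{2(k-1)}\frac{\min(k,\Lambda)}{\sqrt k},\qquad W_k\le C\rho^{k-j}\Big(1+\frac{j-k}\Lambda\Big)^{1/4}W_j.\tag{S7}$$

*For all $r$,*

$$W_{j+d}\le\sqrt{d+1}\,\kappa^dW_j,\qquad \sum_{k=1}^N\Gamma_{jk}W_k^p\le C\Lambda W_N^{p-1}W_j.\tag{S8}$$

*Proof.* The first claim follows by comparison with an integral.

Let $r\ge0$. If $k\le\Lambda$, all factors $\rho^{2n}$ in $W_k^2$ are of order one. If $k>\Lambda$, the terms with $n\ge(k-1)/2$ sum to a quantity of order $\rho^{2(k-1)}\Lambda/\sqrt k$. The other terms sum to at most $C\rho^{k-1}\sqrt k$, and $k\rho^{-(k-1)}\le\Lambda$. This proves the first part of (S7). The second part follows because $\min(k,\Lambda)/\sqrt k$ increases up to $k=\Lambda$ and then decays as $k^{-1/2}$.

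The first part of (S8) follows from $W_{k+1}^2\le1+\kappa^2W_k^2$. It gives $\Gamma_{j,j+d}W_{j+d}\le\sqrt{d+1}\,\kappa_c^{-d}W_j$, which controls the terms $k>j$ in the second part.

For $k\le j$ we have $\Gamma_{jk}=\rho^{j-k}$. If $r\le0$, use $W_k\le W_j$ and $\sum_{k\le j}\rho^{j-k}\le\Lambda$. If $r\ge0$, (S7) bounds these terms by

$$CW_jW_N^{p-1}\sum_{d=0}^{N-1}(1+d/\Lambda)^{p/4}\rho^{-d}\le C\Lambda W_jW_N^{p-1}.\qquad\square$$

**Bootstrap.** Let $m(t)=\max_j\sup_{t'\le t}u_j(t')/W_j$. Both $\kappa\Gamma_{j,k+1}$ and $\kappa^{-1}\Gamma_{j,k-1}$ are at most $\kappa_c\Gamma_{jk}$. Duhamel's formula with (S2), (S5), (S6) and (S8) therefore gives

$$m\le C\|f\|+C\Lambda W_N^{p-1}m^p.$$

The function $m$ is continuous and starts from zero. Hence there is $c_1>0$ such that $\|f\|W_N\le c_1\Lambda^{-1/(p-1)}$ implies, at all times,

$$u_j\le C\|f\|W_N<a,\qquad |u_j-u_j^{\rm lin}|\le C\Lambda(\|f\|W_N)^p.\tag{S9}$$

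No such control causes escape, so

$$S_N\ge c\,\Lambda^{-2/(p-1)}W_N^{-2}.\tag{S10}$$

### S2.2 Runaway of a plateau

**Lemma 2.** *There are $c_0,K>0$ with the following property. Let $0<H_0\le a$ and $|r|\le c_0H_0^{p-1}$. Suppose that at some time $u_j\ge H_0$ on an interval of length at least $KH_0^{-(p-1)/2}$ contained in $[1,N-KH_0^{1-p}]$. Then the chain escapes without further forcing.*

*Proof.* Let $[\alpha,\gamma]$ be the interval and put $\lambda=H_0^{(p-1)/2}$. By comparison, we may start from $u(0)=H_0\mathbf 1_{[\alpha,\gamma]}$.

Consider the spatially uniform dynamics

$$\dot H=R(H)-(\varepsilon/\beta)\psi'(H),\qquad H(0)=H_0.$$

We have $R(H)\ge cH^p$ on $[0,2a]$. For small $c_0$, the solution therefore reaches $2H_0$ at a time $T_0\le C\lambda^{-2}$.

Up to that time, comparison gives $0\le w_j:=H-u_j\le2H_0$, and

$$\dot w_j\le\beta\kappa(w_{j-1}-w_j)+\beta\kappa^{-1}(w_{j+1}-w_j)+C\lambda^2(w_{j-1}+w_j+w_{j+1}).$$

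Since $\beta\kappa(e^{\pm\lambda}-1)+\beta\kappa^{-1}(e^{\mp\lambda}-1)=\pm\lambda v_\kappa+O(\lambda^2)$, the function

$$\bar w_j=2H_0\,e^{C_1\lambda^2t}\big[e^{-\lambda(j-\alpha-v_\kappa t)}+e^{\lambda(j-\gamma-v_\kappa t)}\big]$$

is a supersolution for large $C_1$. It dominates $w$ at $t=0$. It also dominates $w$ at $j=0$ and $j=N+1$, provided $\gamma+v_\kappa T_0\le N$.

Thus $u_j(T_0)\ge\frac32H_0$ on the interval shifted by $v_\kappa T_0$ and shortened by $C/\lambda$ at each end. Repeat the step with $H_0$ replaced by $\frac32H_0$ until the height reaches $a$. The shifts and the losses of length form geometric series, bounded by $CH_0^{1-p}$ and $CH_0^{-(p-1)/2}$ respectively. A large $K$ accommodates both. $\square$

## S3. The Critical Region

### S3.1 The continuum problem

Let $\mathcal G(\sigma,y)=(4\pi\sigma)^{-1/2}e^{-y^2/4\sigma}$, and let $\mathcal K_s$ be the operator with kernel

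$$e^{-s(\tau-\tau')}\,\mathcal G(\tau-\tau',y-y')\,\mathbf 1_{\tau'<\tau}.$$

On strips of finite width this kernel belongs to $L^1\cap L^2$. Write $[U]_M$ for the projection of $U$ onto $[0,M]$. For $f\in L^2$, Picard iteration gives a unique bounded solution $U^M$ of

$$U=\mathcal K_s\big(f+[U]_M^p\big)\quad\text{on }[0,T]\times\mathbb R.\tag{S11}$$

It is continuous and vanishes as $|y|\to\infty$. If $f\ge0$, it solves (7) until it first reaches $M$.

**Scaling and continuity.** Let $F(s,T)$ denote (8) with horizon $T$. The rescaling $U\mapsto T^{1/(p-1)}U(T\tau,\sqrt Ty)$ gives

$$F(s,T)=T^{-\theta}F(sT).\tag{S12}$$

Let $\sigma\ge0$ and let $U$ solve (7). On $\tau\le1$, the function $e^{\sigma(1-\tau)}U\ge U$ is a subsolution for the parameter $s+\sigma$ and the control $e^\sigma f$. Together with monotonicity in $s$, this gives

$$F(s)\le F(s+\sigma)\le e^{2\sigma}F(s).\tag{S13}$$

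**Lemma 3.** $\limsup_{T\to\infty}F(1,T)\le E_p$.

*Proof.* For $s=1$, the unforced equation is the gradient flow of

$$\mathcal E(V)=\tfrac12\|V\|_{H^1}^2-\tfrac1{p+1}\int V^{p+1}.$$

Start it from the supersolution $\lambda Q$ with $0<\lambda<1$, so that $0\le V\le\lambda Q$. The positive function $Q$ is the ground state of $-\partial_y^2+1-Q^{p-1}$, with eigenvalue zero. Hence $\int V^{p+1}\le\lambda^{p-1}\|V\|_{H^1}^2$, and

$$\int_0^\infty\|\nabla\mathcal E\|^2d\tau\le\mathcal E(\lambda Q)\le E_p,\qquad \langle\nabla\mathcal E,V\rangle\ge(1-\lambda^{p-1})\|V\|^2_{H^1}.$$

Along a sequence of times $\nabla\mathcal E\to0$ in $L^2$, and therefore $V\to0$ in $H^2$.

Build a path in three stages.

1. Interpolate linearly from $0$ to such a small $V$ in unit time.
2. Follow the flow backward to $\lambda Q$. The control is $2\nabla\mathcal E$ and costs at most $E_p$.
3. Interpolate linearly from $\lambda Q$ to $(2-\lambda)Q$ in unit time.

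Stages 1 and 3 cost arbitrarily little when $V$ is small and $\lambda$ is near $1$.

Now remove the control. The solution stays above the subsolution $(2-\lambda)Q$. As in Kaplan's argument [20], Jensen's inequality gives

$$\frac d{d\tau}\int QU=\int Q\,(U^p-Q^{p-1}U)\ge c_\lambda\Big(\int QU\Big)^p.$$

So $U$ becomes unbounded in finite time. Replacing the control by its positive part preserves this. $\square$

By Lemma 3, (S12) and (S13), $F$ is finite, continuous and nondecreasing.

**Lemma 4.** *Fix $s$, $T$, $K'$ and a bound on $\|f\|$. The following holds for all large $M$. If $f\ge0$ and $U$ first reaches $M$ at $(\tau_0,y_0)$ with $\tau_0\le T$, then $U(\tau_0,y)\ge M/2$ for $|y-y_0|\le K'M^{-(p-1)/2}$.*

*Proof.* Suppose this fails along a sequence $M\to\infty$. Extend $U$ and $f$ by zero to negative times, and set

$$V(\tau,y)=M^{-1}U(\tau_0+M^{1-p}\tau,\ y_0+M^{(1-p)/2}y),\qquad\tau\le0.$$

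Then $0\le V\le1$ and $V(0,0)=1$. The function $V$ satisfies the equation in (7), with parameter $sM^{1-p}\to0$ and with a control of squared norm at most $M^{-(p+3)/2}\|f\|^2\to0$.

Duhamel's formula over unit time intervals makes these functions equicontinuous. A subsequence converges locally uniformly on $(-\infty,0]\times\mathbb R$. The limit is a bounded mild, hence classical, solution of $V_\tau=V_{yy}+V^p$. By the Liouville theorem it equals $1$ on the whole line $\tau=0$. This is a contradiction. $\square$

### S3.2 Rescaling the chain

Take a length $L\to\infty$ with $rL\to-s\in\mathbb R$. We use the units and coordinates

$$h=\Big(\frac v{gL}\Big)^{1/(p-1)},\qquad \ell=\Big(\frac{DL}{v^3}\Big)^{1/2},\qquad \tau=\frac jL+\text{const},\qquad y=\frac{t-j/v}\ell .$$

Write $u=hU_L$, $f=(vh/L)f_L$ and $n=(vh/L)n_L$. We regard these as functions that are constant in $\tau$ on cells of width $1/L$. Then

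$$\|f\|^2=BL^{-\theta}\|f_L\|^2,\qquad U_L=\mathcal K^L(f_L+n_L),\tag{S14}$$

where $\mathcal K^L$ has kernel $v\ell\,G_{jk}\big((j-k)/v+\ell(y-y')\big)$.

**Lemma 5.** *Let lattice points $X_L=(\tau_L,y_L)$ converge to $X=(\tau,y)$. Pass to a subsequence on which $1-\kappa_c^{-2(N+1-j)}\to b\in(0,1]$. Then $\mathcal K^L(X_L;\cdot)\to b\,\mathcal K_s(X;\cdot)$ in $L^1$ and in $L^2$, on every strip of finite width in the rescaled chain. Away from the right end, $b=1$.*

*Proof.* By (S5), the terms $k>j$ have $L^1$ norm $O(L^{-1})$ and squared $L^2$ norm $O(L^{-1/2})$.

For $k\le j$, the Fourier transform in $y-y'$ at wavenumber $\zeta$ is

$$v\,e^{i\xi(j-k)/v}\,\hat G_{jk}(i\xi),\qquad \xi=\zeta/\ell.$$

By (S3) and (S4), it tends to $b\,e^{-(s+\zeta^2)(\tau-\tau')}$ for almost every $\tau'<\tau$. By (S5), its squared modulus is at most $C/[1+c\zeta^2(\tau_L-\tau')]$. This bound is integrable in $(\tau_L-\tau',\zeta)$ on the strip. Dominated convergence gives the $L^2$ limit.

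Taking $\zeta=0$ shows that the total masses converge. The kernels are nonnegative, so Scheffé's lemma gives the $L^1$ limit. $\square$

**Escape criterion.** At fixed $t$, a unit of $y$ spans $v\ell=(D/g)^{1/2}h^{-(p-1)/2}$ modes. Lemma 2 with $H_0=Mh/3$ thus provides a constant $K'$ with the following property.

**(E)** *Fix $\eta>0$, take $M$ large depending on $\eta$ and $s$, and then take $L$ large. Suppose that at some time $U_L\ge M/3$ on a $y$-interval of length $K'M^{-(p-1)/2}$, at least $\eta L$ modes from the right end. Then the chain escapes.*

### S3.3 Inside the critical window

Let $L=N\to\infty$, $\tau=j/N$ and $-rN\to s\in\mathbb R$. We prove that

$$N^\theta S_N\to BF(s).\tag{S15}$$

**Clipped chain.** Replace $n(u)$ in (S1) by $n([u]_{Mh})$. This leaves the solution unchanged until it first reaches $Mh$. The rescaled nonlinearity is now bounded, and

$$n_L=g^{-1}\big(g_1[U_j]_M^p+g_2\kappa[U_{j-1}]_M^p+g_2\kappa^{-1}[U_{j+1}]_M^p\big)+o(1),\tag{S16}$$

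where $U_k=u_k(t)/h$.

Suppose $f_L\rightharpoonup f$ weakly in $L^2$. Along a subsequence, $n_L$ has a weak-* limit $n_\infty$ in $L^\infty$. Lemma 5 gives

$$U_L(X_L)\to b\,U(X)\quad\text{whenever }X_L\to X,\tag{S17}$$

with $U=\mathcal K_s(f+n_\infty)$.

The points $(j,t)$ and $(j\pm1,t)$ have the same limit $X$, and $g_1+g_2(\kappa_c+\kappa_c^{-1})=g$. Thus (S16) converges to $[U]_M^p$ at every interior point. It follows that $U$ is the solution $U^M$ of (S11).

**Lower bound.** Suppose $N^\theta S_N/B\to E<\infty$ along a subsequence, and choose nearly optimal controls. Fix $M$. Translate time so that the level $Mh$ is first reached at $y=0$.

A weak limit $f\ge0$ of the rescaled controls has $\frac14\|f\|^2\le E$. By (S17) and $b\le1$, the function $U^M$ reaches $M$ at some $\tau\le1$. Since $M$ is arbitrary, $F(s)\le E$.

**Upper bound.** Fix $T<1$ and $E>F(s,T)$, and take $M$ large. Choose $f\ge0$ with $\frac14\|f\|^2\le E$ whose solution first reaches $M$ at a point $(\tau_0,0)$ with $\tau_0\le T$. Let $f_L$ be the cell average of $f$, set to zero for $y<-N$. Then $f_L\to f$ strongly.

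Run the chain clipped at $2Mh$ up to the time $t_0=\tau_0N/v$. Consider any sequence of points with $t\le t_0$.

- If $y_L$ is bounded, every limit point has $\tau\le\tau_0$. Then (S17) gives $U_L\le M+o(1)$.
- If $|y_L|\to\infty$, the controls recentred at $y_L$ tend weakly to zero. Then (S17) gives $U_L\to0$.

For large $N$, the clipped solution is therefore the true solution up to $t_0$. At that time, Lemma 4 and (S17) provide the plateau required by (E), with $\eta=(1-T)/2$.

Hence $\limsup N^\theta S_N\le BF(s,T)$. Let $T\uparrow1$ and use (S12) and (S13). This proves (S15). Combining it with (S10) shows that $F>0$.

### S3.4 Below the window

Let $r\uparrow0$ with $|r|N\to\infty$. We prove that

$$S_N\sim BE_p|r|^\theta.\tag{S18}$$

**Upper bound.** Compare with a chain of $\lfloor T/|r|\rfloor$ modes. By (S15) and (S12), $\limsup|r|^{-\theta}S_N\le BF(1,T)$. Now apply Lemma 3.

**Energy.** For the lower bound we adapt the potential-well method [19]. The finite chain is dominated by the chain on $\mathbb Z$ under the same control, so we work in $\ell^2(\mathbb Z)$. Put $d_j=u_{j+1}-u_j$ and $D_\kappa=\beta(\kappa+\kappa^{-1})/2\to D$. Define

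$$q=D_\kappa\|d\|^2+\varepsilon\|u\|^2,\qquad \mathcal H=\frac q2-\frac g{p+1}\sum_ju_j^{p+1},\qquad q_*=D_\kappa^{1/2}g^{-\frac2{p-1}}\varepsilon^\theta\!\int Q^{p+1}.$$

The dynamics reads

$$\dot u_j=-(\nabla\mathcal H)_j-\tfrac12v_\kappa(d_j+d_{j-1})+e_j+f_j,\qquad e_j=n_j(u)-gu_j^p.$$

Fix $\lambda<1$ and consider the region $q\le\lambda q_*$. There $\|u\|_\infty^2\le2\|u\|\|d\|\le C\varepsilon^{2/(p-1)}$, so an escaping path must leave it. Three estimates hold uniformly in this region as $\varepsilon\to0$.

**(i) Coercivity.** Let $\bar u$ be the piecewise linear interpolation of $u$. Then $\int\bar u'^2=\|d\|^2$, $\int\bar u^2\le\|u\|^2$, and

$$\Big|\sum u_j^{p+1}-\int\bar u^{p+1}\Big|\le C\|u\|_\infty^{p-1}\|u\|\|d\|=o(q).$$

The sharp Sobolev inequality, rescaled, gives

$$g\sum u_j^{p+1}\le\big[(q/q_*)^{(p-1)/2}+o(1)\big]\,q.\tag{S19}$$

Therefore $\|\nabla\mathcal H\|\ge\langle\nabla\mathcal H,u\rangle/\|u\|\ge c_\lambda\sqrt{\varepsilon q}$.

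**(ii) Remainder.** By (A1),

$$\|e\|\le C\|u\|_\infty^{p-1}\big[\|d\|+(\varepsilon+\|u\|_\infty)\|u\|\big]=o(\sqrt{\varepsilon q}).$$

**(iii) Advection.** The centred difference is antisymmetric and conserves $q$. Its contribution to $\dot{\mathcal H}$ is thus a bounded multiple of $\sum_jd_j(u_j^p+u_{j+1}^p)/2$. This is the trapezoidal rule for $\sum_j\int_{u_j}^{u_{j+1}}x^pdx=0$. Its size is at most

$$C\|u\|_\infty^{p-2}\|d\|^3\le C\varepsilon^{5/4}q=o(\varepsilon q).$$

**Lower bound.** Together, (i)–(iii) give

$$\dot{\mathcal H}\le-(1-o(1))\|\nabla\mathcal H\|^2+\langle\nabla\mathcal H,f\rangle\le\tfrac14(1+o(1))\sum_jf_j^2.$$

Integrate up to the first time at which $q=\lambda q_*$, and use (S19):

$$(1+o(1))\,S_N\ge q_*\Big[\frac\lambda2-\frac{\lambda^{(p+1)/2}}{p+1}-o(1)\Big].$$

Since $\varepsilon\sim v|r|$, letting $\lambda\uparrow1$ proves (S18).

### S3.5 Above the window

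Let $r\downarrow0$ with $rN\to\infty$. We prove that

$$S_N\sim B\sqrt{2\pi N}\ r^{\frac{p+1}{p-1}}e^{-2rN}.\tag{S20}$$

Take $L=1/r$ and $\tau=r(j-N)\le0$, so that $s=-1$ in Section S3.2.

**The dominant control.** Define

$$\Phi_k(t')=v^{-1}\rho^{N-k}\,\mathcal G(DN/v^3,\ t'-k/v),\qquad \|\Phi\|^2\sim\frac{e^{2rN}}{2r\sqrt{8\pi DvN}}\asymp W_N^2.$$

The right side of (S20) is equivalent to $h^2/(4\|\Phi\|^2)$. For $X_L\to X$, we claim that

$$\big\|G_{j\,\cdot}(t-\cdot)-b\,e^\tau\Phi\big\|=o(\|\Phi\|).\tag{S21}$$

The modes $k>N/2$ contribute $O(W_{\lceil N/2\rceil})=o(\|\Phi\|)$, by (S5) and (S7).

For $k\le N/2$, take the Fourier transform in $t'-k/v$ and divide by $\rho^N$. The first term becomes

$$\rho^{-N}e^{i\xi\ell y_L}e^{i\xi(j-k)/v}\hat G_{jk}(i\xi).$$

Hold $x=rk$ and $\zeta=\xi\sqrt N$ fixed. Then $\xi\ell\to0$ and $(j-k)/N\to1$. By (S3) and (S4), the limit is $v^{-1}b\,e^{\tau-x}e^{-D\zeta^2/v^3}$, which is the transform of the second term. By (S5), the squared modulus is at most $Ce^{-2x}/(1+c\zeta^2)$. Dominated convergence proves (S21).

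**The limiting equation.** Let $\|f\|\le mh/\|\Phi\|$ with $m<1$. Clip the argument of $n$ at the variable level $Mhe^{3\tau/4}$, where $M>(m^{1-p}-1)^{-1/(p-1)}$. Then $|n_L|\le C_Me^{3\tau/2}$. Estimates (S5)–(S7) give

$$|U_L|\le Ce^\tau(1+|\tau|)^{1/4}+C_Me^{3\tau/2}.\tag{S22}$$

They also show that the nonlinear sources at $\tau'<\tau_*$ contribute at most $C_Me^{\tau_*/2}$. This tail is uniformly small, so the argument leading to (S17) applies on the half-line.

Pass to a subsequence with $\langle\Phi,f\rangle/h\to m'\in[0,m]$. By (S21), we obtain $U_L(X_L)\to bU(X)$, where

$$U=m'e^\tau+\mathcal K_{-1}\big([U]^p_{Me^{3\tau/4}}\big),\qquad\tau\le0.$$

The nonlinearity has Lipschitz constant $O(e^{3(p-1)\tau/4})$, which is integrable. Gronwall's inequality for $e^{-\tau}U$ therefore gives uniqueness. The solution is

$$U=m'e^\tau\big[1-(m'e^{\tau})^{p-1}\big]^{-1/(p-1)},\tag{S23}$$

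since this function solves $U_\tau=U+U^p$ and stays strictly below the clipping level.

**Lower bound.** Suppose that, along a sequence of such controls, the true solution reaches the clipping level. Translate time so that this first happens at $y=0$. By (S22), the corresponding $\tau_L$ stay bounded. In the limit, (S23) would reach the clipping level, which is false.

So for large $L$ the clipping is never active and there is no escape. As $m<1$ is arbitrary, $S_N\ge(1-o(1))\,h^2/(4\|\Phi\|^2)$.

**Upper bound.** Fix $\eta>0$, and consider the shorter chain of $N-\lceil\eta L\rceil$ modes, with its own profile $\Phi'$. Apply the control $mh\Phi'/\|\Phi'\|^2$, cut off in the remote past. We have just shown that the true solution converges to (S23) with $m'=m$, locally uniformly for $\tau<0$.

This limit is independent of $y$. It is arbitrarily large when $m$ is close to $1$ and $\tau$ is close to $0$. The full chain dominates the shorter one, so (E) gives escape. Hence

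$$S_N\le\frac{h^2}{4\|\Phi'\|^2}=(1+o(1))\,e^{2\eta}\frac{h^2}{4\|\Phi\|^2}.$$

Letting $\eta\downarrow0$ proves (S20).

### S3.6 Conclusion: proof of Theorem 2

Let $s\to\pm\infty$. For each $s$, use (S15) to choose $N$ so large that, with $r=-s/N$, both $|r|$ and $|N^\theta S_N/(BF(s))-1|$ are below $1/|s|$. Then (S18) and (S20) give the two limits in (10).

Now take any sequence with $N\to\infty$ and $\kappa\to\kappa_c$. Every subsequence has a further subsequence on which $-rN$ converges in $[-\infty,\infty]$. If the limit is finite, (9) follows from (S15). If it is infinite, (9) follows from (10) together with (S18) or (S20). $\square$

## S4. The Uniform Upper Bound

By (S10), it remains to show that $S_NW_N^2\Lambda^{2/(p-1)}$ is bounded.

### S4.1 Forcing the first mode

**Lemma 6.** *Let $r\ge r_0>0$, and allow constants to depend on $r_0$. For every $N$ and every $0<H\le c$, there is a control with $\|f\|\le CH/W_N$ that keeps $u_N\ge H$ during a time $2\sqrt N$.*

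*Proof.* Differentiate $\ln\hat G_{N1}(z)$ at $z=0$, using (S3) and (S4). This shows that the probability density $G_{N1}(t)/\hat G_{N1}(0)$ has mean $N/v+O(1)$ and variance $O(N)$.

Force only the first mode, with $f_1=\alpha\mathbf 1_{|t|\le C_2\sqrt N}$ and $C_2$ large. For $|t-N/v|\le\sqrt N$, Chebyshev's inequality and (S7) give

$$u_N^{\rm lin}(t)\ge\tfrac12\alpha\hat G_{N1}(0)\ge c\,\alpha\rho^{N-1}\ge c\|f\|W_N.$$

Here $\Lambda$ is bounded. By (S9), the nonlinear correction is at most half of the last bound when $\|f\|W_N$ is small. Choose $\alpha$ so that $\|f\|W_N$ is a suitable multiple of $H$. $\square$

### S4.2 Conclusion: proof of Theorem 1

Every sequence of pairs $(N,\kappa)$ has a subsequence of one of the following four types. It suffices to prove boundedness along each.

**(a) $N=1$, or both $N$ and $\kappa$ are bounded, or $\kappa\to\kappa_*<\kappa_c$.** Then $W_N$ and $\Lambda$ are bounded, and $S_N\le S_1$.

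**(b) $N\to\infty$ and $\kappa\to\kappa_c$.** Lemma 1 and the asymptotics (S15), (S18) and (S20) give the bound.

**(c) $N\ge2$ and $\kappa\to\infty$.** Apply Lemma 6 to the first $N-1$ modes, with $H=C_3/\kappa$. For a time of at least $2$, the last mode satisfies

$$\dot u_N\ge-Cu_N+\beta C_3/2.$$

It reaches $a$ if $C_3$ is large. By (S8), $S_N\le C\kappa^{-2}W_{N-1}^{-2}\le CW_N^{-2}$, and $\Lambda$ is bounded.

**(d) $N\to\infty$ and $\kappa\to\kappa_*\in(\kappa_c,\infty)$.** Fix $H$ as in Lemma 6. Consider an unforced chain of $m$ modes at $\kappa_*$, started from zero with left boundary value $H$. By comparison, its solution is nondecreasing in time.

If the solution never exceeds $a$, it converges to an equilibrium in $[0,a]^m$. There the vector $w_j=\psi'(u_j)/\beta$ satisfies

$$-(Jw)_j=\kappa_*\psi'(H)\mathbf 1_{j=1}+R(u_j).$$

Since $R\ge0$, (S5) gives $w_m\ge c\,\psi'(H)(\kappa_*/\kappa_c)^{m-1}$. For a large fixed $m$, this contradicts $w_m\le\psi'(a)/\beta$.

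The driven chain therefore exceeds $a$ within a finite time $T_0$. By continuity, the same holds for $\kappa$ near $\kappa_*$.

Apply Lemma 6 to the first $N-m$ modes. For large $N$ it supplies the boundary value $H$ for longer than $T_0$, so the full chain escapes. By (S8), $S_N\le CW_{N-m}^{-2}\le CW_N^{-2}$ along the subsequence, and $\Lambda$ is bounded.

Hence $S_N\asymp\Lambda^{-2/(p-1)}W_N^{-2}$ uniformly in $N$ and $\kappa$, which is (6). $\square$
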